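\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ran}{r_{\mathrm{an}}}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[The BSD conjecture in dihedral towers]{The Birch and Swinnerton-Dyer conjecture in dihedral Artin-Schreier and Kummer towers}
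\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the full Birch and Swinnerton-Dyer conjecture, with exact and unbounded ranks, in towers of function fields, without assuming that any surface is dominated by a product of curves. First, we show that a condition modulo $p$ on the $L$-function of an elliptic curve and one of its fibers implies the conjecture over every dihedral $p$-extension totally ramified at that fiber and unramified elsewhere. In these extensions the lower bound of Pries and Ulmer for the growth of the analytic rank is attained by rational points. Over suitable large finite fields the condition holds for a positive proportion of the elliptic curves of each height. Second, we obtain the same conclusion for Jacobians of every dimension, using hyperelliptic curves whose equations are quadratic in the parameter. Finally, we show that as the finite field grows, almost every elliptic curve of a given height at least $2$ satisfies the conjecture throughout a Kummer tower in which its rank is unbounded.\\
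MSC2020: Primary 11G05, 11G40; Secondary 11G10, 11R23, 14J27
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field of odd characteristic $p$ and cardinality $r$, and let $A$ be an abelian variety over $k(t)$. Signs in functional equations often force the $L$-function of $A$ to vanish to high order over extensions of $k(t)$. The Birch and Swinnerton-Dyer (BSD) conjecture predicts that these zeros come from rational points. One would like to produce the points, and to know that there are no further zeros.

Ulmer \cite{Ulmer07} found such forced zeros in Kummer towers. Pries and Ulmer \cite[Cor.~2.7.3]{PU} found them in the Artin-Schreier extensions $z^{r^\nu}+z=f(t)$. Under a parity condition, the analytic rank there is at least $(r^\nu-1)/2\nu$, and it is at least $r^\nu-1$ after a constant field extension of degree $2\nu$. These zeros have been matched with points when the associated surfaces are dominated by products of curves, as for the four-monomial curves of \cite{Ulmer07}, the curves $f(x)=tg(y)$ of \cite{Berger}, and the curves $f(x)-g(y)=t$ of \cite{PU}. As far as we know, every earlier proof of the BSD conjecture in a Kummer or Artin-Schreier tower with unbounded rank depends on special equations of this kind.

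In this paper we show that special equations are not needed. We call an elliptic curve $p$-regular at a place if it has analytic rank at most one, its normalized leading term is prime to $p$, and it satisfies a local condition at that place (Definition~\ref{def:regular}). Our main result, Theorem~\ref{thm:main}, proves the full BSD conjecture for such a curve over every dihedral $p$-extension which is totally ramified at the given place and unramified elsewhere. There is no restriction on the degree, exponent, or conductor of the extension. For example, if $E/k(t)$ is multiplicative at infinity and is $p$-regular there over $\F_{r^2}(t)$, then
\[
\rk E\bigl(\F_{r^{2\nu}}(z)\bigr)=r^\nu-1,\qquad z^{r^\nu}+z=t,
\]
for all $\nu$ prime to a fixed integer (Corollary~\ref{cor:constant}). Over $k(z)$ the rank is asymptotic to $r^\nu/2\nu$, the largest order of growth allowed by Brumer's bound \cite{Brumer}.

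Three further results show how widely the method applies. For $p\ge5$ and suitable large $k$, a positive proportion of all elliptic curves of any given height are $p$-regular at some place (Theorem~\ref{thm:proportion}). The same rank formula and the BSD conjecture hold for Jacobians of curves $y^2=a(x)t^2+b(x)t+c(x)$ of every genus (Theorem~\ref{thm:genus}). For Kummer towers no condition modulo $p$ is needed, and the proportion of elliptic curves we can treat tends to $1$ (Theorem~\ref{thm:almostall}).

The points come from Qiu's Gross-Zagier formula \cite{Qiu}, so our task is to prove that \emph{every} twist in the tower has a simple zero. The model is the Iwasawa theory of number fields. Control of Selmer groups in $p$-extensions goes back to Mazur \cite{Mazur}, and Proposition~\ref{prop:bound} is an inequality in the style of Kida's formula \cite{HM}. Dihedral growth of Selmer ranks is studied in \cite{BD,MR}. Playing a congruence against root numbers, and then invoking Heegner points, is the strategy of Coates, Fukaya, Kato, and Sujatha \cite{CFKS} and of Darmon and Tian \cite{DT}. Over a function field the strategy is unconditional, because Selmer groups over constant extensions bound the analytic rank. Heegner points were used earlier to give lower bounds for ranks over ring class fields of function fields \cite{Breuer,CIK}.

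We do not prove that the BSD conjecture ascends along arbitrary extensions. Our results do not cover elliptic curves of analytic rank at least $2$ over the base, layers $\nu$ which fail the coprimality condition, or general abelian varieties.

The paper is organized as follows. Section~\ref{s:signs} collects what we need about root numbers and Heegner points. Section~\ref{s:bound} bounds the analytic rank in a wildly ramified cyclic extension, and Section~\ref{s:BSD} deduces the main theorem. Sections~\ref{s:heights} and~\ref{s:genus} treat elliptic curves of every height and Jacobians of every dimension. Section~\ref{s:kummer}, on Kummer towers, is independent of Sections~\ref{s:bound}--\ref{s:genus}.

\section{Root numbers and Heegner points}\label{s:signs}

\subsection{Notation}\label{ss:notation}
Throughout, $p$ is odd, $k$ is a finite field of characteristic $p$ with $r$ elements, and $k_n$ is its extension of degree $n$. For an abelian variety $A$ over a global function field $F$, let $\ran(A/F)$ be the order of $L(A/F,s)$ at $s=1$. We say that the BSD conjecture holds for $A/F$ if $\rk A(F)=\ran(A/F)$, the group $\sha(A/F)$ is finite, and the leading term formula holds.

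One always has $\rk A(F)\le\ran(A/F)$, and equality implies the whole conjecture \cite{Tate66,Milne75,KT}. The conjecture for $A$ over a finite extension of $F$ implies it over $F$. For the Jacobian of a curve, it is equivalent to the Tate conjecture for a regular proper model of the curve. See \cite{Ulmer14} for these facts.

\subsection{Dihedral extensions}
Let $F/F_0$ be a quadratic extension of global function fields, possibly a constant one. A finite abelian extension $K/F$ of odd degree is \emph{dihedral} if $K/F_0$ is Galois and $\gal(F/F_0)$ acts on $\gal(K/F)$ by inversion. Subextensions of $K/F$ are again dihedral.

Let $E$ be an elliptic curve over $F_0$ and let $\chi$ be a character of $\gal(K/F)$. The representation $\sigma_\chi$ of $\gal(K/F_0)$ induced by $\chi$ is orthogonal, and its determinant is the quadratic character $\eta$ of $F/F_0$. Hence $L(E/F,\chi,s)=L(E/F_0,\sigma_\chi,s)$ has a functional equation with a sign $w(\chi)=\pm1$. The following calculation is standard.

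\begin{lemma}\label{lemma:sign}
Consider the places of $F$ at which $\chi$ is ramified and which are not split over $F_0$. Suppose that $E/F$ has split multiplicative reduction at $e$ of them and good reduction at the others. Then $w(\chi)=(-1)^ew(1)$.
\end{lemma}

\begin{proof}
Let $v$ be a place of $F_0$, let $v'$ be a place of $F$ above it, and let $V$ be the unitarily normalized Weil-Deligne representation of $E$ at $v$. We compute the local root number of $V\otimes\sigma_\chi$ using \cite[\S\S3--4]{Tate79}.

If $v$ splits, then $\sigma_\chi=\chi_{v'}\oplus\chi_{v'}^{-1}$ locally, and the root number is $\det(V\otimes\chi_{v'})(-1)=1$. Suppose that $v$ does not split. If $\chi_{v'}$ is unramified, it equals its conjugate, which is its inverse. As its order is odd, it is trivial.

If $E$ has good reduction at $v'$, then inertia at $v$ acts on $V$ through $\pm1$. Thus $V$ has semisimplification $\mu\oplus\mu^{-1}$, and the root number is $\eta_v(-1)$ for every $\chi$.

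If $E$ is split multiplicative at $v'$, then $V=\mu\otimes\mathrm{sp}(2)$ with $\mu\in\{1,\eta_v\}$. Since $\mu\otimes\sigma_\chi\cong\sigma_\chi$, the root number is $\eta_v(-1)\det(-\mathrm{Fr}\mid\sigma_\chi^{I_v})$. The determinant is $1$ when $\chi_{v'}$ is ramified, and it is $-1$ when $\chi=1$.
\end{proof}

\subsection{Simple zeros give points}
Let $B/F_0$ be an abelian variety with multiplication by a totally real field of degree $\dim B$, and with potentially toric reduction at some place. A non-isotrivial elliptic curve is an example. Each real embedding $\iota$ of this field gives a factor $L(B/F,\iota,\chi,s)$ of the twisted $L$-function.

\begin{thm}[Qiu]\label{thm:qiu}
Let $K/F$ be dihedral and let $\chi$ be a character of $\gal(K/F)$. If $L(B/F,\iota,\chi,s)$ has a simple zero at $s=1$, then the $(\iota,\chi)$-component of $B(K)\otimes\C$ is non-zero. Also, the BSD conjecture holds for every elliptic curve of analytic rank one over a global function field.
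\end{thm}

The first assertion is the consequence of the height formula \cite[Thm.~1.2.1]{Qiu} drawn in Part~3 of that paper. It is applied to a simple factor of $B$ and to the incoherent quaternion algebra selected by the local root numbers. The second assertion is \cite[Thm.~1.2.2]{Qiu}.

\section{An upper bound for analytic ranks}\label{s:bound}

In this section $F$ has constant field $k$, and $A$ is the Jacobian of a curve over $F$ which has a point over $\kbar F$. We assume that the $\kbar F/\kbar$-trace of $A$ is zero. For an algebraic extension $L$ of $F$, let $S(L)$ be the $p^\infty$-Selmer group of $A/L$, defined by flat cohomology and passage to the limit. Let $\tilde k$ be the $\Z_p$-extension of $k$, and write $\tilde L=\tilde kL$.

\subsection{Selmer groups and the $L$-function}

\begin{lemma}\label{lemma:corank}
If $K/F$ is a finite extension with constant field $k$, then $\ran(A/K)$ is at most the $\Z_p$-corank of $S(\tilde K)$.
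\end{lemma}

\begin{proof}
Let $\XX$ be a regular proper model of the curve over $K$, and put $\overline\XX=\XX\times\kbar$. The eigenvalues of Frobenius on $H^2_{\mathrm{fl}}(\overline\XX,\Q_p(1))$, with multiplicities, are the $p$-adic units among the numbers $\alpha/r$, where $\alpha$ runs through the eigenvalues on crystalline $H^2$. See \cite[II.5.5]{Illusie} and \cite[\S5]{Milne86}. There are exact sequences
\begin{gather*}
0\to\NS(\overline\XX)\otimes\Q_p\to H^2_{\mathrm{fl}}(\overline\XX,\Q_p(1))\to V_p\Br(\overline\XX)\to0,\\
0\to A(\kbar K)\otimes\Q_p\to V_pS(\kbar K)\to V_p\sha(A/\kbar K)\to0,
\end{gather*}
and $\Br(\overline\XX)=\sha(A/\kbar K)$. Together with the Shioda-Tate formula, they show that the generalized $1$-eigenspace of Frobenius on $V_pS(\kbar K)$ has dimension $\ran(A/K)$.

The group $\gal(\kbar/k)$ acts on this eigenspace through a pro-$p$ quotient, so $\Delta=\gal(\kbar/\tilde k)$ acts trivially on it. Since $\Delta$ has order prime to $p$, we have $S(\kbar K)^\Delta=S(\tilde K)$, and the lemma follows.
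\end{proof}

Note that no semisimplicity of Frobenius is needed here.

\subsection{A local calculation}

\begin{lemma}\label{lemma:local}
Let $L/L_0$ be a totally ramified cyclic extension of local fields of characteristic $p$, with group $G$ of order $p^n$ and residue field $\kappa$. Suppose that $A/L_0$ is semistable, that the toric part of its reduction is split of rank $\tau$, and that the abelian part $B_0$ is ordinary with $p\nmid|B_0(\kappa)|$. Then $H^1(G,A(L))$ embeds in $(\Z/p^n)^\tau$.
\end{lemma}

\begin{proof}
Raynaud's uniformization gives exact sequences of $G$-modules
\[
0\to\Z^\tau\to R(L)\to A(L)\to0,\qquad 0\to(L^\times)^\tau\to R(L)\to B(L)\to0,
\]
where $B$ has good reduction $B_0$. If $H^1(G,B(L))=0$, then $H^1(G,R(L))=0$ by Hilbert's Theorem 90, and $H^1(G,A(L))$ embeds in $H^2(G,\Z^\tau)\cong(\Z/p^n)^\tau$.

To prove this vanishing we follow \cite{LR}. Since $p\nmid|B_0(\kappa)|$, we may replace $B$ by its formal group $\hat B$. Let $U$ be the group of principal units in the completed maximal unramified extension of $L$, with its Frobenius $\varphi$. Because $B_0$ is ordinary, there is an exact sequence
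\[
0\to\hat B(L)\to U^d\xrightarrow{\ u\varphi-1\ }U^d\to0,\qquad d=\dim B,
\]
and its $G$-invariants form the corresponding exact sequence for $L_0$. Here $u\in\mathrm{GL}_d(\Z_p)$, and the eigenvalues of $u^{\pm1}$ are the unit roots of Frobenius on $B_0$. So $u-1$ is invertible, by the hypothesis on $|B_0(\kappa)|$.

It follows that $H^1(G,\hat B(L))$ is the kernel of $u\varphi-1$ on $H^1(G,U)^d$. The valuation identifies $H^1(G,U)$ with $\Z/p^n$, with $\varphi$ acting trivially. Hence the kernel is zero.
\end{proof}

\subsection{The bound}

\begin{prop}\label{prop:bound}
Let $\infty$ be a place of $F$ of degree one at which $A$ satisfies the hypotheses of Lemma~\ref{lemma:local}, with toric rank $\tau$. Suppose that $A(F)[p]=0$ and $S(\tilde F)\cong(\Q_p/\Z_p)^\rho$. Let $K/F$ be cyclic of degree $p^n$, totally ramified at $\infty$ and unramified elsewhere. Then
\[
\ran(A/K)\le\rho+(\rho+\tau)(p^n-1).
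\]
\end{prop}

\begin{proof}
Let $G=\gal(K/F)=\gal(\tilde K/\tilde F)$. As $\tilde K/F$ is a pro-$p$ extension, we have $A(\tilde K)[p]=0$. Restriction therefore identifies $H^1(\tilde F,A[p^\infty])$ with $H^1(\tilde K,A[p^\infty])^G$.

The residue fields of $\tilde F$ have no extensions of degree $p$, so every place of $\tilde F$ not above $\infty$ splits completely in $\tilde K$. There is just one place above $\infty$. Comparing local conditions gives an exact sequence
\[
0\to S(\tilde F)\to S(\tilde K)^G\to H^1(G,A(\tilde K_\infty)).
\]
The hypotheses of Lemma~\ref{lemma:local} persist under unramified $p$-extensions, so the last group embeds in $(\Z/p^n)^\tau$.

Let $N$ be the Pontryagin dual of $S(\tilde K)$. We have shown that $N_G$ has $\Z_p$-rank $\rho$ and is generated by $\rho+\tau$ elements. By Nakayama's lemma for compact modules, $N$ is a quotient of $\Z_p[G]^{\rho+\tau}$. Thus the trivial character occurs $\rho$ times in $N\otimes\overline\Q_p$, and every other character occurs at most $\rho+\tau$ times. Now apply Lemma~\ref{lemma:corank}.
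\end{proof}

\section{The BSD conjecture in Artin-Schreier towers}\label{s:BSD}

\subsection{Regular curves}
Let $F$ have constant field $k$ and genus $g_F$. Let $E/F$ be a non-isotrivial elliptic curve of height $h$, so that its minimal discriminant has degree $12h$. We view its $L$-function as a polynomial in $T=r^{-s}$ and put
\[
\Lambda(T)=r^{h+g_F-1}L(E/F,T/r).
\]
The exponent is the geometric genus of the associated surface. Since the Newton polygon of its $H^2$ lies above the Hodge polygon \cite[Thm.~8.39]{BO}, we have $\Lambda\in\Z[T]$. The polynomial $\Lambda_\nu$ attached to $E/k_\nu F$ satisfies
\begin{equation}\label{eq:norm}
\Lambda_\nu(T^\nu)=\prod_{\zeta^\nu=1}\Lambda(\zeta T).
\end{equation}

\begin{defn}\label{def:regular}
Let $\infty$ be a place of $F$ of degree one. We say that $E/F$ is \emph{$p$-regular at $\infty$} if $j(E)\notin F^p$ and one of the following holds.
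\begin{enumerate}
\item[(M)] $E$ is split multiplicative at $\infty$, and $p\nmid\Lambda(1)$.
\item[(O)] $E$ has good ordinary reduction $E_\infty$ with $p\nmid|E_\infty(k)|$, and we have $\Lambda(1)=0$ and $p\nmid\Lambda'(1)$.
\end{enumerate}
We put $\rho=0$ in case (M) and $\rho=1$ in case (O), so that $\rho=\ran(E/F)$.
\end{defn}

\begin{lemma}\label{lemma:regular}
Suppose that $E/F$ is $p$-regular at $\infty$.
\begin{enumerate}
\item There is an integer $M$ prime to $p$ such that $E/k_\nu F$ is $p$-regular at $\infty$, of the same type, for every $\nu$ prime to $M$.
\item We have $E(F)[p]=0$ and $S(\tilde F)\cong(\Q_p/\Z_p)^\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the least common multiple of the orders in $\overline\F_p^\times$ of the non-zero roots of $\Lambda$ modulo $p$ and, in case (O), of the Frobenius trace $a_\infty$. If $\nu$ is prime to $M$, then \eqref{eq:norm} shows that $1$ is a root of $\Lambda_\nu$ modulo $p$ of multiplicity exactly $\rho$. In case (O) we also have $\Lambda_\nu(1)=0$ and $|E_\infty(k_\nu)|\equiv1-a_\infty^\nu\not\equiv0\pmod p$. This proves (1).

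Since $j(E)\notin F^p$, the curve has no point of order $p$ over any separable extension of $F$. Let $\nu$ be a power of $p$. By (1), $E/k_\nu F$ has analytic rank $\rho\le1$, so it satisfies the BSD conjecture. The leading term formula reads
\[
\bigl|\Lambda_\nu^{(\rho)}(1)\bigr|=|\sha(E/k_\nu F)|\cdot\frac{\mathrm{Reg}\cdot\prod_vc_v}{|E(k_\nu F)_{\mathrm{tor}}|^2},
\]
where the regulator is formed with the $\Q$-valued height pairing.

The numerator of the fraction is an integer. Indeed, if $P$ is a point and $c=\prod c_v$, then $cP$ meets the identity component of every fiber, so $\langle cP,P\rangle\in\Z$. The left side and the denominator are prime to $p$, so $\sha(E/k_\nu F)[p]=0$. Thus $S(k_\nu F)\cong(\Q_p/\Z_p)^\rho$. The restriction maps between these groups are injective, hence bijective, and (2) follows.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
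Let $F/F_0$ be a quadratic extension, and let $E$ be an elliptic curve over $F_0$ such that $E/F$ is $p$-regular at $\infty$. Let $K/F$ be a dihedral extension of $p$-power degree which is totally ramified at $\infty$ and unramified elsewhere. Then:
\begin{enumerate}
\item for every non-trivial character $\chi$ of $\gal(K/F)$, the function $L(E/F,\chi,s)$ has a simple zero at $s=1$;
\item the BSD conjecture holds for $E/K$;
\item $\rk E(K)=[K:F]-1+\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi\ne1$. It is ramified at $\infty$ only. Its ramification locus is stable under $\gal(F/F_0)$, so $\infty$ is not split over $F_0$. We have $w(1)=1$ in case (M) and $w(1)=-1$ in case (O). In both cases Lemma~\ref{lemma:sign} gives $w(\chi)=-1$.

Let $K_\chi/F$ be the cyclic extension cut out by $\chi$, of degree $p^n$. Each of its $p^n-1$ non-trivial characters contributes a zero to $L(E/K_\chi,s)$ at $s=1$, and the trivial character contributes a zero of order $\rho$. By Lemma~\ref{lemma:regular}, Proposition~\ref{prop:bound} applies with $\rho+\tau=1$, so $\ran(E/K_\chi)\le\rho+p^n-1$. Hence each of the new zeros is simple, which proves (1).

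It follows that $\ran(E/K)=[K:F]-1+\rho$. By Theorem~\ref{thm:qiu}, each character which contributes a zero occurs in $E(K)\otimes\C$. So $\rk E(K)\ge\ran(E/K)$, and (2) and (3) follow from Subsection~\ref{ss:notation}.
\end{proof}

For example, in any dihedral $\Z_p$-extension with this ramification, the BSD conjecture holds at every layer, and the rank at the $n$-th layer is $p^n-1+\rho$.

\subsection{Two Artin-Schreier towers}
Let $f\in k[t]$ have degree prime to $p$. In the next two statements, $M$ is the integer of Lemma~\ref{lemma:regular}.

\begin{cor}\label{cor:constant}
Let $E$ be an elliptic curve over $k(t)$ such that $E/k_2(t)$ is $p$-regular at $t=\infty$. For $\nu$ prime to $M$, let $K=k(t,z)$ with $z^{r^\nu}+z=f$. Then the BSD conjecture holds for $E$ over $K$ and over $k_{2\nu}K$, and
\[
\rk E(k_{2\nu}K)=r^\nu-1+\rho,\qquad \rk E(K)=\rk E(k(t))+o_\nu.
\]
Here $o_\nu\sim r^\nu/2\nu$ is the number of orbits of $\beta\mapsto\beta^r$ on the non-zero solutions of $\beta^{r^\nu}=-\beta$.
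\end{cor}

\begin{proof}
Take $F_0=k_\nu(t)$ and $F=k_{2\nu}(t)$. The group of $k_{2\nu}K/F$ consists of the translations of $z$ by the roots of $z^{r^\nu}+z$, and the $r^\nu$-power Frobenius negates these roots. So the extension is dihedral. It is totally ramified at $\infty$ and unramified elsewhere, and Theorem~\ref{thm:main} applies.

By \cite[\S2.5]{PU}, the quotient $L(E/K,s)/L(E/k(t),s)$ is the product over the orbits of the functions $L(E/k(\beta)(t),\chi_\beta,s)$. Here $\chi_\beta$ is a non-trivial character of the extension $y^p-y=\beta f$. We have $k(\beta)=k_{2\nu'}$, where $\nu'$ divides $\nu$ and $\beta^{r^{\nu'}}=-\beta$. Each factor therefore has a simple zero, by Theorem~\ref{thm:main} at level $\nu'$.
\end{proof}

\begin{cor}\label{cor:geometric}
Let $E$ be an elliptic curve over $k(t^2)$ such that $E/k(t)$ is $p$-regular at $t=\infty$, and suppose that $f(-t)=-f(t)$. Let $q=r^\nu$ with $\nu$ prime to $M$, and let $K=\F_q(t,u)$ with $u^q-u=f$. Then the BSD conjecture holds for $E/K$, and $\rk E(K)=q-1+\rho$.
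\end{cor}

\begin{proof}
The involution $(t,u)\mapsto(-t,-u)$ inverts the translations of $u$. So Theorem~\ref{thm:main} applies with $F_0=\F_q(t^2)$ and $F=\F_q(t)$.
\end{proof}

\section{Examples---Elliptic curves of every height}\label{s:heights}

\subsection{Rational elliptic surfaces}
The curve $Y^2=X(X+16b^2)(X+t^2)$ of \cite[\S7.3]{PU} is split multiplicative at infinity and has $\Lambda=1$, so $M=1$. By Corollary~\ref{cor:geometric}, it satisfies the BSD conjecture with rank $q-1$ for every power $q$ of $r$ and every odd polynomial $f$ of degree prime to $p$. The case $f=t$ was obtained in \cite{PU} from a product of curves.

Similarly, for $p\ge5$ the curve $y^2+txy+y=x^3$ has $\Lambda=1$. Corollary~\ref{cor:constant} applies to it for all $\nu$ and all $f$ of degree prime to $p$.

More generally, let $p>7$, and let $E/k(t)$ have height one and multiplicative reduction at infinity. Suppose that $E(k_2(t))$ is finite. The roots of $\Lambda_2$ are then roots of unity different from $1$ and of degree at most $8$, so their orders involve only the primes $2,3,5,7$. The pole of $j$ at infinity has order at most $9$, so $j$ is not a $p$-th power. Hence Corollary~\ref{cor:constant} applies for all $\nu$ prime to $210$.

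\subsection{A positive proportion}
Let $p\ge5$ and $h\ge1$. Let $W$ be the affine space of pairs $(a,b)$ of binary forms of degrees $4h$ and $6h$. It parameterizes the curves $y^2=x^3+ax+b$.

\begin{thm}\label{thm:proportion}
There are a power $r_0$ of $p$ and a constant $c>0$, depending on $p$ and $h$, with the following property. If $r$ is a sufficiently large power of $r_0$, then a proportion at least $c$ of the points of $W(k)$ define curves $E$ such that $E/k_2(t)$ is $p$-regular of type \textup{(M)} at some point of $\P^1(k)$.
\end{thm}

After that point is moved to infinity, Corollary~\ref{cor:constant} applies to all these curves.

\begin{proof}
Call an elliptic surface of height $h$ ordinary if its $H^2$ has slopes $0,1,2$ with multiplicities $h-1,10h,h-1$. This is the lowest possible Newton polygon, so the condition is open in smooth proper families. Let $B\subset W$ be the open set where the discriminant is squarefree and the surface is ordinary.

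Take the slope one step of the slope filtration \cite{Katz79} over the perfection of $B$, and remove the classes of the zero section and a fiber. This gives a lisse $\Q_p$-sheaf $\GG$ on $B$ of rank $10h-2$. At a point of $B(k)$, its Frobenius eigenvalues are the units among the $\alpha/r$, where $\alpha$ runs through the inverse roots of the $L$-function. Therefore
\begin{equation}\label{eq:slopeone}
\Lambda(T)\equiv(\text{unit})\cdot T^{h-1}\det(1-T\,\mathrm{Fr}\mid\GG)\pmod p.
\end{equation}
We first show that $B$ is non-empty and that its geometric fundamental group $\Pi$ contains an element with no eigenvalue on $\GG$ congruent to $\pm1$.

Fix an ordinary curve $C:y^2=D$ over $\overline\F_p$, with $D$ a squarefree form of degree $2h$. (Such curves exist, as one sees by smoothing a chain of ordinary elliptic curves.) Let $E_0:y^2=x^3+a_0x+b_0$ be the generic elliptic curve over $\overline\F_p$, and let $\xi=(a_0D^2,b_0D^3)\in W$. The Weierstrass surface at $\xi$ has $2h$ singular points, all of type $D_4$, and its minimal resolution is that of $(C\times E_0)/\pm1$. Apart from the zero section and a fiber, the $H^2$ of the resolution is
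\[
R\oplus\bigl(H^1(C)\otimes H^1(E_0)\bigr),
\]
where $R$ is spanned by the $8h$ curves contracted in the Weierstrass model. In particular the resolution is ordinary.

We can perturb $a$ modulo $D^2$ and $b$ modulo $D^3$ arbitrarily, so $W$ is simultaneously versal for the $2h$ singularities. By \cite{Artin,SB}, the family has a simultaneous resolution over a finite local cover $S'$ of the henselization of $W$ at $\xi$. This cover has the same residue field, and geometrically it is Galois with group the Weyl group of $D_4^{2h}$. All fibers over $S'$ are ordinary. Hence $B$ is non-empty and $\GG$ extends to a lisse sheaf on $S'$.

An element of the Weyl group gives a birational map of resolutions. Its graph specializes to the diagonal plus a combination of products of exceptional curves. So it acts trivially on $R^\perp$, and it acts on $R$ by the same matrix in every Weil cohomology, namely through the reflection representation. The Weyl group of $D_4$ contains an element with characteristic polynomial $(T^2+1)^2$. Thus inertia at $\xi$ contains an element with eigenvalues $\pm\sqrt{-1}$ on $R$ which is trivial on $R^\perp$.

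By Igusa's irreducibility theorem \cite[\S12.6]{KM}, some element of the Galois group of the residue field of $\xi$ fixes $E_0[2]$ and acts on the \'etale part of $E_0[p]$ by a scalar $u\ne\pm1$. It acts trivially on $R$, and with eigenvalues congruent to $u^{\pm1}$ on the slope one part of $H^1(C)\otimes H^1(E_0)$. Lift it to the generic point of $S'$ and multiply by the inertia element. The result is an element $\gamma\in\Pi$ of the kind required.

Next we arrange that $\gamma$ fixes a root of the discriminant. The group $\Pi$ is $2$-transitive on the $12h$ roots, because the pairs $(a,b)$ whose discriminant vanishes at two given points form an affine bundle over a product of two cuspidal cubics, which is irreducible.

Consider the irreducible divisor in $W$ on which $a$ and $b$ have a common zero. It contains $\xi$, so its generic member, which is a smooth surface, is ordinary. Hence inertia along this divisor acts trivially on $\GG$. It acts non-trivially on the roots, since along a transversal with parameter $\epsilon$ two of them differ by a quantity of order $\epsilon^{3/2}$. The kernel of $\Pi$ on $\GG$ thus induces a non-trivial normal subgroup of a $2$-transitive group, and so it is transitive on the roots. Multiplying $\gamma$ by an element of this kernel, we may assume that $\gamma$ fixes a root.

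Choose a lattice in $\GG$, and consider the finite monodromy group of its reduction modulo $p$ together with the roots. Choose $r_0$ so that the arithmetic and geometric monodromy groups agree over $\F_{r_0}$. By the Chebotarev theorem, for $r$ a large power of $r_0$, a proportion of the points of $W(k)$ bounded away from zero have Frobenius conjugate to $\gamma$. At such a point, $p\nmid\Lambda(1)\Lambda(-1)=\Lambda_2(1)$ by \eqref{eq:slopeone}, and there is a $k$-rational fiber of type $I_1$. This fiber is split over $k_2$, and $j$ has a simple pole there, so $j$ is not a $p$-th power.
\end{proof}

\section{Examples---Jacobians of every dimension}\label{s:genus}

\subsection{Curves quadratic in the parameter}
Let $g\ge2$, let $a,b,c\in k[x]$ have degree at most $2g+2$, and put $d=b^2-4ac$. Let $A/k(t)$ be the Jacobian of the genus $g$ curve
\[
y^2=a(x)t^2+b(x)t+c(x).
\]
We make the following assumptions.
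\begin{enumerate}
\item[(i)] The polynomial $d$ is squarefree of degree $4g+4$, and $at_0^2+bt_0+c$ is not a square in $\kbar[x]$ for any $t_0\in\kbar$.
\item[(ii)] We have $a=x^2a_1$, where $\deg a_1=2g$ and $xa_1$ is squarefree. The Jacobian $B_0$ of $y^2=a_1$ is ordinary, and $p\nmid|B_0(k_2)|$.
\item[(iii)] Every irreducible factor of $d$ has even degree, and $a$ is not a square modulo any of these factors.
\end{enumerate}
There is no Gross-Zagier formula for $A$ itself. We will use a second fibration of the associated surface instead.

\begin{thm}\label{thm:genus}
Under these assumptions there is an integer $M$ prime to $p$ with the following property. If $\nu$ is prime to $M$ and $z^{r^\nu}+z=t$, then the BSD conjecture holds for $A$ over $k(z)$ and over $k_{2\nu}(z)$, and
\[
\rk A(k_{2\nu}(z))=r^\nu-1.
\]
\end{thm}

\begin{proof}
Choose $M$ even and prime to $p$ such that $p\nmid|B_0(k_{2\nu})|$ for all $\nu$ prime to $M$. Fix such a $\nu$ and put $k'=k_{2\nu}$.

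The equation defines a smooth double cover $\XX_0$ of $\P^1_x\times\P^1_t$. It is a conic bundle over $\P^1_x$, so it is geometrically rational. Each of its $4g+4$ singular conics is a pair of lines, and these lines are sections over $\P^1_t$. All fibers over $\P^1_t$ are integral. It follows that $A$ has trace zero, that $\sha(A/\kbar(t))=0$, and that $A(\kbar(t))$ is free of rank $4g+4$. As a Galois module, $A(\kbar(t))\otimes\Q$ is the span of the differences of the pairs of lines.

By (iii), an irreducible factor of $d$ of degree $e$ contributes $T^e+1$ to the characteristic polynomial of Frobenius on this space. So every eigenvalue has order divisible by $4$. Since $\nu$ is odd, the $p^\infty$-Selmer group over the constant $\Z_p$-extension of $k'(t)$ is zero. The fiber at $t=\infty$ has one node, and by (ii) Proposition~\ref{prop:bound} applies over $k'(t)$ with $\rho=0$ and $\tau=1$.

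The subextensions of degree $p$ of $k'(z)/k'(t)$ are the fields $K_\beta=k'(u)$ with $u^p-u=\beta t$ and $\beta^{r^\nu}=-\beta\ne0$. We conclude that
\begin{equation}\label{eq:beta}
\ran(A/K_\beta)\le p-1.
\end{equation}
Summing over these fields gives $\ran(A/k'(z))\le r^\nu-1$. The $L$-function of $A/k(t)$ has even degree, so the conductor has even degree, and its part away from infinity has odd degree. Hence \cite[Cor.~2.7.3]{PU} gives the opposite inequality. Both ranks over $k'(z)$ are the sums of the corresponding ranks over the $K_\beta$, so it remains to prove the BSD conjecture over each $K_\beta$.

Let $\XX$ be the minimal resolution of $\XX_0\times_{\P^1_t}\P^1_u$, with its action of $G=\Z/p$. The only reducible fiber over $\P^1_u$ is at infinity, where the node is replaced by a chain of rational curves, and $G$ fixes each component. So the non-invariant part of $H^2(\overline\XX)$ has characteristic polynomial $L(A/K_\beta)/L(A/k'(t))$.

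Now view $\XX$ over $\P^1_x$, and let $Y$ be its generic fiber, a curve over $F=k'(x)$. Since $Y/G$ is a conic, $H^1(Y)$ has no $G$-invariants. By the Leray spectral sequence, $L(J_Y/F)$ divides the polynomial above, and \eqref{eq:beta} gives $\ran(J_Y/F)\le p-1$.

Let $K=F(u_0)$ with $u_0^p-u_0=\beta b/2a$. We have $b(0)\ne0$ because $d$ is squarefree, so $K/F$ has degree $p$. It is dihedral over $F_0=k_\nu(x)$. Over $K$, the substitution $v=u+u_0$ identifies $Y$ with
\[
Y_0:\qquad\beta^2y^2=a(v^p-v)^2-\beta^2d/4a.
\]
This curve of genus $p-1$ is defined over $F_0$, as are its automorphisms $v\mapsto\pm v+i$ for $i\in\F_p$. Let $B$ be the Jacobian of its quotient by $v\mapsto-v$. Then $B$ has dimension $(p-1)/2$ and multiplication by $\Q(\zeta_p)^+$, and $J_{Y_0}$ is isogenous to $B\otimes_{\Q(\zeta_p)^+}\Q(\zeta_p)$. At a root of $d$, the curve $Y_0$ degenerates to two rational curves meeting in $p$ points, so $B$ has toric reduction there.

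The curve $Y$ is the twist of $Y_0$ by $K/F$, acting through translations of $v$. Hence $L(J_Y/F,s)$ is a product of $p-1$ Galois conjugate factors $L(B/F,\iota,\chi,s)$. They vanish to the same order at $s=1$, and this order is at most one. If it is one, Theorem~\ref{thm:qiu} shows that $J_Y(F)\otimes\Q$ is non-zero. Being a vector space over $\Q(\zeta_p)$, it then has dimension at least $p-1$.

In either case the BSD conjecture holds for $J_Y/F$. So the Tate conjecture holds for $\XX$, and the BSD conjecture holds for $A/K_\beta$.
\end{proof}

\subsection{Existence}
The assumptions can be met for every $p\ge5$ and every $g\ge2$. The mod $p$ monodromy group of ordinary curves $y^2=a_1$ contains the scalars, as one sees from chains of elliptic curves and Igusa's theorem. So (ii) can be achieved over arbitrarily large fields $k$.

Choose a sign $\epsilon_\pi$ for each monic irreducible factor $\pi$ of $a$, with $\prod_{\pi\mid a_1}\epsilon_\pi=-1$. By Weil's bound, $\gg r^2$ monic irreducible quadratics have quadratic character $\epsilon_\pi$ modulo every $\pi$. Let $d$ be a product of $2g+2$ distinct ones. Quadratic reciprocity gives (iii). Since $d$ is a square modulo $a$, we can solve $d=b^2-4ac$ with $b$ and $c$ of degree at most $2g+2$.

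There are $\gg r^{4g+4}$ choices of $d$. If (i) fails, then $d=b_1^2-4ae^2$ with $b_1,e\in\kbar[x]$ of degrees at most $2g+2$ and $g+1$. Only $O(r^{3g+4})$ monic $d$ have this form, so (i) holds for most choices.

\section{Kummer towers}\label{s:kummer}

\subsection{A congruence modulo $\ell$}
In a Kummer tower we are free to choose the prime of the congruence. This removes the need for any condition on the leading term.

\begin{thm}\label{thm:kummer}
Let $E$ be a non-isotrivial elliptic curve over $k(t+t^{-1})$. Suppose that $E$ has good ordinary reduction at $t=0$ and that $\ran(E/k(t))=1$. Then there are infinitely many primes $\ell$ with the following property. For every power $d$ of $\ell$, the BSD conjecture holds for $E$ over $k(\mu_d)(t^{1/d})$ and over $k(t^{1/d})$. The rank over the first field is $d$, and the rank over the second is the number of orbits of multiplication by $r$ on $\Z/d\Z$.
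\end{thm}

\begin{proof}
Remove from $L(E/k(t),T)$ the Euler factors at $0$ and $\infty$, and write the resulting polynomial as $(1-rT)\prod_i(1-\alpha_iT)$. Each $\alpha_i$ has absolute value $r$ or $r^{1/2}$. By the hypotheses, $\alpha_i/|\alpha_i|$ can be a root of unity only if $\alpha_i=\zeta r$ with $\zeta\ne1$.

We claim that there are infinitely many primes $\lambda$ of the number field $\Q(\{\alpha_i\})$ modulo which no $\alpha_i$ is a power of $r$. Let $w$ be the number of roots of unity in this field. The elements $x_i=(\alpha_i/|\alpha_i|)^{2w}$ generate a free abelian group. If $y_1,\dots,y_n$ is a basis, then $r,y_1,\dots,y_n$ are multiplicatively independent. Choose a prime $m$ dividing none of the non-zero exponents which express the $x_i$ in this basis.

For multiplicatively independent elements, one may prescribe the valuations, at finitely many primes, of their orders modulo $\lambda$, for a set of $\lambda$ of positive density \cite[Prop.~4.2]{Perucca}. We require that the order of $r$ be prime to $mw$ and that the order of $y_j$ have $m$-adic valuation $j$. Then every $x_i\ne1$ has order divisible by $m$, and every $\zeta\ne1$ as above has order not prime to $w$. Neither can be a power of $r$, which proves the claim.

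Let $\ell\nmid2p$ lie below such a $\lambda$. Let $d$ be a power of $\ell$, put $k'=k(\mu_d)$, and let $\chi$ be a character of $\gal(k'(t^{1/d})/k'(t))$. It is congruent to $1$ modulo any prime above $\ell$. Comparing Euler products over $\mathbb G_m$ shows that, for $\chi\ne1$,
\[
L(E/k'(t),\chi,T)\equiv(1-r^eT)\prod_i(1-\alpha_i^eT),\qquad e=[k':k],
\]
modulo a prime above $\lambda$. Up to a power of $\ell$, the integer $e$ is the order of $r$ modulo $\ell$. So $\alpha_i^e\equiv r^e$ would force $\alpha_i$ to be a power of $r$ modulo $\lambda$. Hence each twist vanishes to order at most one, and also $\ran(E/k'(t))=1$.

The extension is dihedral over $k'(t+t^{-1})$, and its ramified places $0$ and $\infty$ are split over that field. By Lemma~\ref{lemma:sign}, $w(\chi)=-1$ for all $\chi$. So all $d$ twists have simple zeros, and Theorem~\ref{thm:qiu} gives the result over $k'(t^{1/d})$. Finally, $L(E/k(t^{1/d}),s)$ has one factor for each orbit, and each factor is a twist of the kind just considered for some divisor of $d$.
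\end{proof}

\subsection{Almost all elliptic curves}

\begin{thm}\label{thm:almostall}
Fix $p\ge5$ and $h\ge2$. As $r\to\infty$, a proportion tending to $1$ of the elliptic curves $E/k(x)$ of height $h$ satisfy the hypotheses of Theorem~\ref{thm:kummer} for some identification $k(x)=k(t+t^{-1})$. In particular, each of them satisfies the BSD conjecture, with unbounded rank, at every layer of a tower $k(t^{1/\ell^n})$.
\end{thm}

\begin{proof}
For a proportion tending to $1$, the discriminant is a squarefree polynomial of degree $12h$ and $\ran(E/k(x))\le1$ \cite[\S\S1.2, 6]{FLR}. We treat every such $E$, for $r$ large in terms of $p$ and $h$.

The $L$-functions of the quadratic twists of $E$ by $x-a$ are the Frobenius polynomials of an orthogonal sheaf on the $a$-line. This sheaf is the middle convolution of $H^1(E)$ with the quadratic character. By \cite[\S\S2.9, 3.3]{Katz96}, it is tame and irreducible of rank $N=12h$. Its local monodromy at each finite singularity is a reflection, and at infinity it has Jordan blocks of size $2$. So its geometric monodromy group $\Gamma\subset O_N$ is infinite, irreducible, and generated by reflections.

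We claim that $\Gamma=O_N$. Suppose that the representation has several isotypic components under $\Gamma^\circ$. Reflections permute them transitively, so they are lines, and they are isotropic because $\Gamma^\circ\ne1$. A reflection can exchange two such lines only if they are dual, and this contradicts transitivity as $N>2$. So the representation is isotypic, and is thus a tensor product with an irreducible representation of $\Gamma^\circ$ as one factor. That factor has dimension greater than one, and a reflection is not a tensor product of two matrices of size greater than one. Hence $\Gamma^\circ$ is irreducible, and \cite[Thm.~1.5]{Katz90} proves the claim.

Deligne's equidistribution theorem \cite[\S9.2]{KS} now applies, with an error depending only on $h$ and $r$. For $r$ large, there are twists of analytic rank $0$ and of analytic rank $1$. We can therefore choose $a\in k$ so that $E$ has analytic rank one over $F=k(x)(\sqrt{x-a})$.

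At most $12h$ fibers are singular and at most $(p-1)h$ are supersingular. So there is $c\in k$ such that $c-a$ is a non-zero square and $E$ has good ordinary reduction at $c$. Let $x'$ be the coordinate on the $x$-line with values $2,-2,\infty$ at $x=a,\infty,c$, and write $x'=t+t^{-1}$. The quadratic extensions $F$ and $k(t)$ of $k(x)$ have the same branch points, and $c$ splits in both. Hence they are equal, and the hypotheses of Theorem~\ref{thm:kummer} hold.
\end{proof}

\end{document}
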